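\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\oD}{\mathsf{D}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oW}{\mathsf{W}}

\title{Blow-ups of cycles with a doubly logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$r$-blow-up} of a graph is obtained by replacing its vertices with independent $r$-sets and its edges with copies of $K_{r,r}$. Answering a question of Jiang and Newman, O.~Janzer proved that an $n$-vertex graph containing no $r$-blow-up of an even cycle has $O(n^{2-1/r}(\log n)^{7/r})$ edges. The known lower bound is $\Omega(n^{2-1/r})$, and he asked whether the logarithmic factor can be removed.

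We show that no positive power of $\log n$ is needed, by replacing the factor with $(\log\log n/\log\log\log n)^{1/r}$. The same number of edges forces the $r$-blow-up of a subdivision of any fixed clique, which improves a theorem of Jiang, Letzter, Methuku and Yepremyan. We do not reach a constant factor. We also show that the local hypothesis on which our proof rests cannot give one.
\end{abstract}

\section{Introduction}

For a family $\mathcal F$ of graphs, let $\ex(n,\mathcal F)$ be the largest number of edges in an $n$-vertex graph with no subgraph in $\mathcal F$. The \emph{$r$-blow-up} $F[r]$ of a graph $F$ has an independent $r$-set for each vertex of $F$ and a copy of $K_{r,r}$ for each edge of $F$. Grzesik, Janzer and Nagy \cite{GJN} proved that $\ex(n,T[r])=O(n^{2-1/r})$ for every tree $T$. For $r=1$, linearly many edges force a cycle as well as any fixed tree. It is therefore natural to consider the family
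\[\C[r]=\{C_{2k}[r]:k\ge 2\}.\]
Random graphs show that $\ex(n,\C[r])=\Omega(n^{2-1/r})$ (see \cite{Janzer}). Jiang and Newman \cite{JN} asked whether the exponent $2-1/r$ is correct, and O.~Janzer proved that it is.

\begin{theorem}[Janzer \cite{Janzer}]\label{thm:janzer}
For every positive integer $r$, we have $\ex(n,\C[r])=O(n^{2-1/r}(\log n)^{7/r})$.
\end{theorem}

\begin{problem}[Janzer \cite{Janzer}]\label{prob}
Can the logarithmic factor in Theorem~\ref{thm:janzer} be removed?
\end{problem}

Jiang, Letzter, Methuku and Yepremyan \cite{JLMY} extended Theorem~\ref{thm:janzer} by showing that $n^{2-1/r}(\log n)^{O(1)}$ edges force the $r$-blow-up of a subdivision of any fixed clique. For blow-ups of a cycle of fixed length, see \cite{Janzer,JMN}.

Two neighbouring problems have been studied by similar methods, and in both a power of $\log n$ is necessary. A properly edge-coloured graph with no rainbow cycle can have $\Omega(n\log n)$ edges \cite{KMSV}, which is sharp up to a factor $O(\log\log n)$ \cite{ABSZZ}. For $r\ge3$, an $r$-uniform hypergraph with no tight cycle can have $\Omega(n^{r-1}\log n/\log\log n)$ edges \cite{BJanzer}.

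We show that blow-ups behave differently. Let $K_m^{(\ell)}$ be the graph obtained from $K_m$ by replacing every edge with a path of length $\ell$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For all integers $r\ge2$ and $m\ge3$ there is a constant $C$ such that, for large $n$, every $n$-vertex graph with at least
\[Cn^{2-1/r}\left(\frac{\log\log n}{\log\log\log n}\right)^{1/r}\]
edges contains $K_m^{(\ell)}[r]$ for some even $\ell\le(\log n)^4$.
\end{theorem}

The case $m=3$ gives an exponential improvement of the extra factor in Theorem~\ref{thm:janzer}.

\begin{theorem}\label{thm:cycles}
For every integer $r\ge2$,
\[\ex(n,\C[r])=O\left(n^{2-1/r}\left(\frac{\log\log n}{\log\log\log n}\right)^{1/r}\right).\]
\end{theorem}

This rules out every lower bound of the form $n^{2-1/r}(\log n)^c$ with $c>0$. It is not a complete solution of Problem~\ref{prob}, since it leaves open whether $\ex(n,\C[r])=O(n^{2-1/r})$. Proposition~\ref{prop:barrier} describes an obstacle to that last step.

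As in \cite{GJN,Janzer,JLMY}, we work in an auxiliary graph whose vertices are $r$-sets. The use of rapidly mixing random walks to build subdivisions is due to Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}. Families of paths in which no vertex is used often appear in the work of Letzter \cite{Letzter}, and were combined with Zarankiewicz-type bounds by Jiang, Longbrake and Ma \cite{JLM}. At our density, a single step of a random walk is too predictable for a union bound over a whole cycle. We therefore use short paths as steps. Excluding $K_{s,s}$ makes the vertices on these paths hard to predict, and a suitable reweighting keeps consecutive paths disjoint while preserving rapid mixing.

Section~\ref{sec:general} collects general lemmas. Section~\ref{sec:avoid} contains an avoidance lemma for $K_{s,s}$-free graphs, and Section~\ref{sec:embed} contains an embedding lemma. We prove Theorems~\ref{thm:main} and~\ref{thm:cycles} in Section~\ref{sec:proofs} and end with some remarks in Section~\ref{sec:remarks}. Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

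\section{Some general lemmas}\label{sec:general}

The integer $r\ge2$ is fixed throughout.

\begin{definition}
The \emph{block graph} $\B(G)$ of a graph $G$ is the bipartite graph whose two sides, called positive and negative, are copies of $\binom{V(G)}{r}$. Its vertices are called \emph{blocks}. Blocks $A,B$ on opposite sides are adjacent if $ab\in E(G)$ for all $a\in A$ and $b\in B$.

A nonempty subgraph $H\subseteq\B(G)$ without isolated blocks is \emph{$t$-spread} if, for every $A\in V(H)$ and $z\in V(G)$, at most $d_H(A)/t$ neighbours of $A$ in $H$ contain $z$.
\end{definition}

Adjacent blocks are disjoint. A copy of $F$ in $\B(G)$ whose blocks are pairwise disjoint as subsets of $V(G)$ gives a copy of $F[r]$ in $G$. If $A_0,A_1,\dots$ is a simple random walk on a $t$-spread graph, then
\begin{equation}\label{eq:step}
\Prob(z\in A_{i+1}\mid A_0,\dots,A_i)\le 1/t\qquad\text{for every }z\in V(G).
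\end{equation}

\begin{lemma}\label{lem:spread}
Let $t\ge1$. If $G$ has $n$ vertices and at least $rt^{1/r}n^{2-1/r}$ edges, then $\B(G)$ has a $t$-spread subgraph.
\end{lemma}

\begin{proof}
Let $c(A)$ be the number of common neighbours of $A$ in $G$. Put $\mu(A)=\binom{c(A)-1}{r-1}$ if $c(A)\ge r$, and $\mu(A)=0$ otherwise. In $\B(G)$, the block $A$ has $c(A)\mu(A)/r$ neighbours, and at most $\mu(A)$ of them contain any given vertex.

The average degree $d$ of $G$ is at least $2rt^{1/r}n^{1-1/r}$. By convexity, the average of $c(A)$ is at least $n(d/r)^r/n^r\ge2^rt\ge2rt$. Since $\mu(A)$ is a nondecreasing function of $c(A)$, Chebyshev's sum inequality gives
\[e(\B(G))=\frac1{2r}\sum_Ac(A)\mu(A)\ge t\sum_A\mu(A)>0.\]
Repeatedly delete a block $A$ that is isolated or has current degree less than $t\mu(A)$. Fewer than $t\sum_A\mu(A)$ edges are deleted, and the remaining graph is $t$-spread.
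\end{proof}

The next lemma is a weighted version of a standard way of finding an expander (see \cite{KS,SS}). We use Cheeger's inequality in the following form \cite{SJ}. Let $w$ be a symmetric nonnegative weight on $X\times X$ with positive row sums, and write $w(Y,Y')$ for its sum over $Y\times Y'$. If
\[w(Y,Y')\ge\Phi\min\{w(Y,X),w(Y',X)\}\]
for every partition $X=Y\cup Y'$, then the matrix $\big(w(A,B)/w(A,X)\big)_{A,B\in X}$ has second largest eigenvalue at most $1-\Phi^2/2$.

\begin{lemma}\label{lem:expander}
Let $N\ge2$, and let $\pi$ be a probability measure on a finite set $V$ with $\pi(A)\ge1/(2N)$ for all $A\in V$. Let $w$ be a symmetric nonnegative weight on $V\times V$ with zero diagonal, such that $w(A,V)\le\pi(A)$ for all $A$ and $w(V,V)\ge3/4$. Then there is a nonempty $X\subseteq V$ such that
\begin{enumerate}
\item[(1)] $w(A,X)\ge\pi(A)/4$ for every $A\in X$, and
\item[(2)] the matrix $\big(w(A,B)/w(A,X)\big)_{A,B\in X}$ has second largest eigenvalue at most $1-\eta$, where $\eta=1/(128(\log 2N)^2)$.
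\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=1/(4\log 2N)$, and choose a nonempty $X$ maximizing $w(X,X)/\pi(X)-\delta\log\pi(X)$. Put $\rho=w(X,X)/\pi(X)$. Comparing $X$ with $V$ gives $\rho\ge3/4-1/4=1/2$. For every nonempty $Y\subseteq X$, maximality gives
\begin{equation}\label{eq:maximal}
w(Y,Y)\le\pi(Y)\left(\rho-\delta\log\frac{\pi(X)}{\pi(Y)}\right).
\end{equation}
Taking $Y=X\setminus\{A\}$, we get $2w(A,X)\ge\rho\pi(A)$, which proves (1). If $X=Y\cup Y'$ is a partition with $0<\pi(Y)\le\pi(Y')$, then applying \eqref{eq:maximal} to both parts gives
\[2w(Y,Y')=\rho\pi(X)-w(Y,Y)-w(Y',Y')\ge\delta\pi(Y)\ge\delta w(Y,X).\]
Cheeger's inequality with $\Phi=\delta/2$ proves (2).
\end{proof}

The last lemma of this section lets us avoid a sparse set of forbidden pairs without changing the marginal distributions.

\begin{lemma}\label{lem:scaling}
Let $(\Omega,\nu)$ be a finite probability space and let $0<\beta\le1/12$. Suppose that a symmetric set of pairs in $\Omega^2$ is forbidden, and that for each $x$ the elements forbidden with $x$ have measure at most $\beta$. Then there is a symmetric function $\kappa$ on $\Omega^2$ such that $\kappa=0$ on forbidden pairs, $|\kappa-1|\le4\beta$ on all other pairs, and $\sum_y\kappa(x,y)\nu(y)=1$ for every $x$.
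\end{lemma}

\begin{proof}
For $a:\Omega\to\mathbb R$, let $Ea$ be the constant function equal to the mean of $a$. Let $(Fa)(x)$ be the sum of $a(y)\nu(y)$ over the $y$ forbidden with $x$, and put $b=F1$. On pairs that are not forbidden, we take $\kappa(x,y)=1+a(x)+a(y)$. The condition on row sums then reads $(I+E)a=b+ba+Fa$, or equivalently
\[a=(I-E/2)(b+ba+Fa).\]
In the supremum norm, the right-hand side is a contraction in $a$ with constant at most $3\beta$. Its fixed point satisfies $\|a\|_\infty\le\frac{3\beta/2}{1-3\beta}\le2\beta$.
\end{proof}

\section{An avoidance lemma for $K_{s,s}$-free graphs}\label{sec:avoid}

By \eqref{eq:step}, a given block of a random walk meets a fixed set $Z$ with probability at most $|Z|/t$. If there is no small spread subgraph, then after a few steps the factor $|Z|$ can be replaced with a constant.

\begin{lemma}\label{lem:avoid}
Let $s\ge2$, $q=2rs^2$ and $M\ge t\ge2^{20}$. Let $G$ be $K_{s,s}$-free and let $H\subseteq\B(G)$ be $t$-spread. Suppose that $H$ has no $\sqrt t$-spread subgraph with at most $M^{3q}$ edges. Let $A_0,A_1,\dots$ be a simple random walk on $H$ from any fixed block. Then for every $Z\subseteq V(G)$ with $|Z|\le M$ and every integer $i\ge11q\log M/\log t$,
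\[\Prob(A_i\cap Z\ne\emptyset)\le3s/t.\]
\end{lemma}

\begin{proof}
Put $U=M^q$. Write $d=d_H$ and $\vol(Y)=\sum_{A\in Y}d(A)$. Let $\oW$ be the transition matrix of the walk. It is self-adjoint for the inner product $\langle f,g\rangle=\sum_Ad(A)f(A)g(A)$.

We first show that its restriction $\oW_X$ to a set $X$ of blocks satisfies
\begin{equation}\label{eq:smallset}
\|\oW_X\|\le t^{-1/5}\qquad\text{whenever }\vol(X)\le U^3.
\end{equation}
Every nonempty $Y\subseteq X$ spans fewer than $\vol(Y)/\sqrt t$ edges. Otherwise, repeatedly deleting from $H[Y]$ a block $A$ of current degree less than $d(A)/\sqrt t$ would leave a $\sqrt t$-spread subgraph with at most $U^3$ edges. So at least $(1-2/\sqrt t)\vol(Y)$ edges leave $Y$. Let $f\ge0$ be supported on $X$. Applying this bound to the level sets of $f^2$, and then using the Cauchy--Schwarz inequality, we obtain
\[(1-2/\sqrt t)\|f\|^2\le\sum_{AB\in E(H)}|f(A)^2-f(B)^2|\le\big(\|f\|^4-\langle f,\oW f\rangle^2\big)^{1/2}.\]
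Hence $\langle f,\oW f\rangle\le2t^{-1/4}\|f\|^2\le t^{-1/5}\|f\|^2$. As $\oW_X$ has nonnegative entries, \eqref{eq:smallset} follows.

Next, let $j=\lceil10\log U/\log t\rceil$, and note that $j+1\le\sqrt U$. We claim that every set $\mathcal E$ of at most $U$ directed edges of $H$ satisfies
\begin{equation}\label{eq:edges}
\Prob\big((A_j,A_{j+1})\in\mathcal E\big)\le2/t.
\end{equation}
For $0\le h\le j$, let $X_h=\{B:\oW^h(A_0,B)\ge d(B)/U^2\}$, and let $X$ be the union of these sets. Then $\vol(X)\le(j+1)U^2\le U^3$. By \eqref{eq:smallset},
\[\Prob(A_0,\dots,A_j\in X)\le t^{-j/5}\sqrt{\vol(X)/d(A_0)}\le U^{-1/2}.\]
The measure $d$ is invariant under $\oW$, so for each $h\le j$ we have
\[\Prob\big(A_h\notin X_h,\ (A_j,A_{j+1})\in\mathcal E\big)\le\sum_{(B',B'')\in\mathcal E}\ \sum_B\frac{d(B)}{U^2}\cdot\frac{\oW^{j-h}(B,B')}{d(B')}=\frac{|\mathcal E|}{U^2}\le\frac1U.\]
The probability in \eqref{eq:edges} is therefore at most $U^{-1/2}+(j+1)/U\le2U^{-1/2}\le2/t$, as claimed.

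Finally, we use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Let $Z_1$ be the set of vertices of $G$ with at least $s$ neighbours in $Z$, and let $Z_2$ be the set of vertices with at least $s$ neighbours in $Z_1$. Since $G$ is $K_{s,s}$-free, we have $|Z_1|\le(s-1)\binom{|Z|}s\le M^s$, and similarly $|Z_2|\le M^{s^2}$. If $A_{j+2}$ meets $Z$, then one of the following events occurs:
\begin{enumerate}
\item[(a)] $A_{j+1}\not\subseteq Z_1$ and $A_{j+2}$ meets $Z$;
\item[(b)] $A_j\not\subseteq Z_2$ and $A_{j+1}$ meets $Z_1$;
\item[(c)] $A_j\subseteq Z_2$ and $A_{j+1}\subseteq Z_1$.
\end{enumerate}
A block not contained in $Z_1$ has fewer than $s$ common neighbours in $Z$. So (a) has probability at most $s/t$ by \eqref{eq:step}, and the same argument applies to (b). The sides containing $A_j$ and $A_{j+1}$ are determined, so (c) allows at most $|Z_2|^r|Z_1|^r\le U$ directed edges. By \eqref{eq:edges}, it has probability at most $2/t\le s/t$.

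This proves the required bound at time $j+2$, for every starting block. Since $j+2\le11q\log M/\log t\le i$, the lemma follows by conditioning on $A_{i-j-2}$.
\end{proof}

\section{An embedding lemma for subdivisions}\label{sec:embed}

Let $H$ be a nonempty subgraph of $\B(G)$ without isolated blocks. Fix an odd positive integer $J$ and a real $\theta>0$. A \emph{segment} is a directed walk of length $J$ in $H$. For a segment $P$, let $\bar P$ be its reverse, and let $V^+(P)$ be the union of its blocks at positions $1,\dots,J$. For a block $A$, define
\[Z(A)=\{z\in V(G):\Prob(z\in A_{J+1}\cup\dots\cup A_{2J}\mid A_0=A)>\theta\},\]
where $A_0,A_1,\dots$ is a simple random walk on $H$. Clearly $|Z(A)|\le rJ/\theta$.

\begin{definition}\label{def:clean}
A walk $A_0,\dots,A_{2J}$ in $H$ is \emph{$(J,\theta)$-clean} if
\begin{enumerate}
\item[(1)] its $2J+1$ blocks are pairwise disjoint,
\item[(2)] $A_{J+1},\dots,A_{2J}$ are disjoint from $Z(A_0)$, and
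\item[(3)] $A_0,\dots,A_{J-1}$ are disjoint from $Z(A_{2J})$.
\end{enumerate}
Two segments $P,Q$ with the same first block are \emph{compatible} if $\bar P$ followed by $Q$ is $(J,\theta)$-clean. This relation is symmetric.
\end{definition}

In the next lemma, the allowed failure probability $\eps$ does not depend on the size of $H$. This is what lets us go below a logarithmic factor.

\begin{lemma}\label{lem:embed}
For every $m\ge3$ there is $\eps=\eps(r,m)>0$ with the following property. Suppose that $H$ has at most $N$ edges, where $N\ge2$, and that $\theta\le\eps J^{-2}(\log N)^{-6}$. Suppose also that the stationary simple random walk of length $2J$ on $H$ is $(J,\theta)$-clean with probability at least $1-\eps$. Then $G$ contains $K_m^{(\ell)}[r]$ for some even $\ell\le\eps^{-1}J(\log N)^3$.
\end{lemma}

\begin{proof}
Put $\beta=1/(2m^2)$, and let $\eps\le\beta/32$ be sufficiently small.

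\medskip\noindent\emph{Step 1: a Markov chain on segments.}
Let $\pi(A)=d_H(A)/(2e(H))$, and let $\pi(P)$ be the probability of a segment $P$ under the stationary walk. Then $\pi(P)=\pi(\bar P)$. Let $b(P)$ be the probability that a random walk of length $J$ from the first block of $P$ is incompatible with $P$. By hypothesis and reversibility, $\sum_P\pi(P)b(P)\le\eps$. Call $P$ \emph{good} if $b(P)\le\beta/4$ and $b(\bar P)\le\beta/4$. By Markov's inequality, the good segments have total measure at least $1-8\eps/\beta\ge3/4$.

Let $w(A,B)$ be the $\pi$-measure of the good segments from $A$ to $B$. Since $J$ is odd, $w(A,B)=0$ when $A,B$ are on the same side. Let $X$ and $\eta$ be given by Lemma~\ref{lem:expander}. Let $\Seg$ be the set of good segments with both ends in $X$, and let $\nu$ be $\pi$ conditioned on $\Seg$. For $A\in X$, let $\nu(A)$ be the $\nu$-probability of starting at $A$, and let $\nu_A$ be $\nu$ conditioned on this event. Lemma~\ref{lem:expander}(1) gives
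\begin{equation}\label{eq:nu}
\nu(A)\ge\frac1{8N}\qquad\text{and}\qquad\nu_A(Q)\le\frac{4\pi(Q)}{\pi(A)}.
\end{equation}
In particular, the segments incompatible with a given $P\in\Seg$ starting at $A$ have $\nu_A$-measure at most $\beta$.

Apply Lemma~\ref{lem:scaling} to each $\nu_A$, with the incompatible pairs forbidden. This defines $\kappa(P,Q)\in[0,2]$ for all $P,Q\in\Seg$ with the same first block. Put $\kappa(P,Q)=0$ for other pairs. Define a Markov chain on $\Seg$ by
\[\oT(P,Q)=\kappa(\bar P,Q)\,\nu_A(Q),\qquad\text{where $A$ is the last block of $P$}.\]
Since $\kappa$ is symmetric and $\nu(P)=\nu(\bar P)$, we have
\begin{equation}\label{eq:reverse}
\nu(P)\oT(P,Q)=\nu(Q)\oT(\bar Q,\bar P).
\end{equation}
Summing over $P$ shows that $\nu$ is stationary.

If $P_0,P_1,P_2$ are consecutive states of this chain, then
\begin{equation}\label{eq:twostep}
\Prob(z\in V^+(P_2)\mid P_0)\le64\theta\qquad\text{for every }z\in V(G).
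\end{equation}
Indeed, let $A$ be the last block of $P_0$. If $z\in Z(A)$, the probability is zero, because $\bar P_1$ and $P_2$ are compatible. If $z\notin Z(A)$, we use that, by \eqref{eq:nu}, the law of $(P_1,P_2)$ is at most $8^2$ times the law of a simple random walk from $A$. The same proof gives the same bound when $P_1$ is drawn from $\nu_A$ and $P_2$ from $\oT(P_1,\cdot)$. By stationarity, \eqref{eq:twostep} also implies
\begin{equation}\label{eq:stationary}
\nu(\{P:z\in V^+(P)\})\le64\theta\qquad\text{for every }z\in V(G).
\end{equation}

\medskip\noindent\emph{Step 2: the chain mixes rapidly.}
We work in $L^2(\Seg,\nu)$. Let $\Pi$ be conditional expectation given the first block. Define
\[(\oR f)(P)=f(\bar P),\qquad(\oK f)(P)=\sum_Q\kappa(P,Q)f(Q)\nu_A(Q),\]
where $A$ is the first block of $P$. These operators are self-adjoint, $\oR$ is an isometry, $\oT=\oR\oK$, and $\oK\Pi=\Pi\oK=\Pi$. Every row of $\oK-\Pi$ has absolute sum at most $5\beta$, so $\|\oK-\Pi\|\le1/2$.

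Let $\sigma(P)\in\{1,-1\}$ be the side of the first block of $P$. Then $1$ and $\sigma$ are orthonormal, $\oK\sigma=\Pi\sigma=\sigma$ and $\oR\sigma=-\sigma$. So the space $\mathcal H=\{1,\sigma\}^\perp$ is invariant under all these operators. On functions of the first block, $\Pi\oR\Pi$ acts as the matrix in Lemma~\ref{lem:expander}(2). That matrix is bipartite, so its spectrum is symmetric about zero. It follows that
\begin{equation}\label{eq:gap}
\|g\pm\oR g\|^2\ge2\eta\|g\|^2\qquad\text{for all $g\in\mathcal H$ with $\Pi g=g$}.
\end{equation}

Put $\oD=\Pi+(I-\Pi)/\sqrt2$ and $\oL=\Pi+2(\oK-\Pi)$. Then $\oK=\oD\oL\oD$, and both $\oD$ and $\oL$ have norm at most $1$. For $f\in\mathcal H$, write $\oD f=g+h$ with $g=\Pi f$, so that $\|f\|^2=\|g\|^2+2\|h\|^2$. For a suitable choice of sign,
\[\Delta:=\|f\|^2-|\langle\oD\oR\oD f,f\rangle|=\|h\|^2+\tfrac12\|\oD f\pm\oR\oD f\|^2.\]
By \eqref{eq:gap} and the triangle inequality,
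\[2\eta\|g\|^2\le2\|\oD f\pm\oR\oD f\|^2+8\|h\|^2\le8\Delta.\]
Hence $\|f\|^2\le4\Delta/\eta+2\Delta\le6\Delta/\eta$. Thus the self-adjoint operator $\oD\oR\oD$ has norm at most $1-\eta/6$ on $\mathcal H$. As $\oT^j=\oR\oD\oL(\oD\oR\oD\oL)^{j-1}\oD$, the norm of $\oT^j$ on $\mathcal H$ is at most $(1-\eta/6)^{j-1}$.

For $P$ starting at $A$, let $\kappa_P=\kappa(P,\cdot)/\nu(A)$. Then $\langle\kappa_P,1\rangle=1$ and $\langle\kappa_P,\sigma\rangle=\sigma(P)$, and \eqref{eq:nu} gives $\|\kappa_P\|^2\le2/\nu(A)\le16N$. For $j\ge3$, we have
\[\tau_j(P,Q):=\frac{\oT^j(P,Q)}{\nu(Q)}=\langle\kappa_{\bar P},\oT^{j-2}\oR\kappa_Q\rangle.\]
Separating the components along $1$ and $\sigma$, we get
\begin{equation}\label{eq:mix}
\big|\tau_j(P,Q)-1-(-1)^j\sigma(P)\sigma(Q)\big|\le16N(1-\eta/6)^{j-3}.
\end{equation}
Choose an odd $k_0=O((\log N)^3)$ such that the right-hand side is at most $1$ for all $j\ge k_0$. Put $k=5k_0$ and $\ell=(k+1)J$. Then $\ell$ is even, and it satisfies the stated bound if $\eps$ is small.

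\medskip\noindent\emph{Step 3: building the subdivision.}
A \emph{configuration} consists of the following data:
\begin{itemize}
\item for each $i\in[m]$, a block $B_i\in X$ on the positive side, and pairwise compatible segments $P_{ij}\in\Seg$ starting at $B_i$, one for each $j\ne i$;
\item for each $i<j$, a sequence $Q^{ij}_0,\dots,Q^{ij}_k$ in $\Seg$ with $Q^{ij}_0=P_{ij}$ and $Q^{ij}_k=\bar P_{ji}$, all of whose transitions have positive probability under $\oT$.
\end{itemize}
A configuration gives a homomorphism from $K_m^{(\ell)}$ to $H$. We assign it the weight
\[\prod_{i}\Big(\nu(B_i)\prod_{j\ne i}\nu_{B_i}(P_{ij})\Big)\cdot\prod_{i<j}\Big(\frac1{\nu(Q^{ij}_k)}\prod_{h=0}^{k-1}\oT(Q^{ij}_h,Q^{ij}_{h+1})\Big).\]
Summing over the inner segments of the path from $i$ to $j$ gives the factor $\tau_k(P_{ij},\bar P_{ji})$. This is at least $1$ by \eqref{eq:mix}, since $k$ is odd and the two segments start on opposite sides. The positive side has $\nu$-measure $1/2$. Also, $m-1$ independent samples from $\nu_B$ are pairwise compatible with probability at least $1-m^2\beta=1/2$. So the total weight of all configurations is at least $4^{-m}$.

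Fix distinct vertices $x,y$ of $K_m^{(\ell)}$. We bound the weight of the configurations in which the blocks at $x$ and $y$ intersect. If $x,y$ lie on one segment of the subdivision, or on two segments sharing an end, then this weight is zero by compatibility. Assume otherwise.

On each of the $\binom m2$ paths, at most four segments contain $x$ or $y$. So on each path we can choose $a\in\{0,k_0,\dots,4k_0\}$ such that the segments with indices strictly between $a$ and $a+k_0$ contain neither. Summing over these segments gives a factor $\tau_{k_0}\le3$. We use \eqref{eq:reverse} to reverse all transitions after index $a+k_0$. We then drop the conditions that $B_i$ is positive and that the $P_{ij}$ are pairwise compatible.

This bounds the weight by $3^{m^2}$ times the probability that the blocks at $x$ and $y$ intersect in the following experiment. We grow $m$ independent spiders. Each has a centre $B$ drawn from $\nu$. Given $B$, its $m-1$ legs are independent; each begins with a segment drawn from $\nu_B$ and continues according to $\oT$ for a prescribed number of steps. Every segment in this experiment has marginal law $\nu$.

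Suppose that $x,y$ lie in different spiders. Their blocks are then independent. The block at $y$ is contained in $V^+(P)$ for a segment $P$ with law $\nu$; if $y$ is a centre, take the reverse of a first segment. By \eqref{eq:stationary}, the probability of an intersection is at most $64r\theta$.

Suppose that $x,y$ lie in the same spider, with $y$ at least as far from the centre as $x$. Let $S$ be the segment containing $y$ at a position other than its first. Our assumption on $x,y$ implies that $S$ has a predecessor $S'$ on its leg, and that $x$ lies on neither $S'$ nor $S$. Expose everything except $S'$, $S$ and the later segments of this leg. This determines the block at $x$. By \eqref{eq:twostep} and the remark following its proof, the probability of an intersection is again at most $64r\theta$.

There are at most $(m^2\ell)^2$ pairs $x,y$. Hence the configurations containing two intersecting blocks have total weight at most
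\[(m^2\ell)^2\cdot3^{m^2}\cdot64r\theta=O_{r,m}\big(J^2(\log N)^6\theta\big)<4^{-m},\]
provided that $\eps$ is small. Some configuration therefore has pairwise disjoint blocks, and it gives a copy of $K_m^{(\ell)}[r]$ in $G$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:cycles}}\label{sec:proofs}

We first outline the argument. Consider a $t$-spread graph with at most $N$ edges. If it has no $\sqrt t$-spread subgraph of polylogarithmic size, then Lemma~\ref{lem:avoid} applies. For $J$ of order $\log\log N/\log t$, it shows that a walk of length $2J$ fails to be clean with probability $O(J/t)$. When $t$ is a large multiple of $J$, Lemma~\ref{lem:embed} gives the subdivision. Otherwise we pass to the small subgraph. After two such passes the graph is so small that Lemma~\ref{lem:embed} applies with $J=1$.

In this section, $s=r\binom m2$ and $q=2rs^2$, and $\eps$ is the constant from Lemma~\ref{lem:embed}. Note that $K_{s,s}$ contains $K_m^{(2)}[r]$.

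\begin{lemma}\label{lem:descent}
There is $C_0=C_0(r,m)$ with the following property. Suppose that
\[C_0\le t\le\log N\qquad\text{and}\qquad t\log t\ge C_0\log\log N.\]
Let $H\subseteq\B(G)$ be $t$-spread with at most $N$ edges. Then $H$ has a $\sqrt t$-spread subgraph with at most $(\log N)^{24q}$ edges, or $G$ contains $K_m^{(\ell)}[r]$ for some even $\ell\le C_0(\log N)^3\log\log N$.
\end{lemma}

\begin{proof}
We may assume that $H$ has no such subgraph and that $G$ is $K_{s,s}$-free. Then Lemma~\ref{lem:avoid} applies for every $M$ with $t\le M\le(\log N)^8$.

Let $\theta=(\log N)^{-7}$, and let $J$ be the least odd integer that is at least $88q\log\log N/\log t$. Since $t\le\log N$,
\[J\le\frac{90q\log\log N}{\log t}\le90q\min\{t/C_0,\ \log\log N\}.\]
For large $C_0$, this gives
\[\theta\le\eps J^{-2}(\log N)^{-6},\qquad rJ/\theta\le(\log N)^8,\qquad r(2J+1)\le t.\]

Let $A_0,\dots,A_{2J}$ be the stationary walk on $H$. Condition on $A_0$ and apply Lemma~\ref{lem:avoid} with $Z=Z(A_0)$ and $M=(\log N)^8$. It shows that condition (2) of Definition~\ref{def:clean} fails with probability at most $3sJ/t$. By reversibility, the same holds for condition (3).

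For condition (1), fix $i\in[2J]$. By \eqref{eq:step}, the probability that $A_i$ meets some $A_h$ with $i-11q<h<i$ is at most $11qr/t$. If $i\ge11q$, condition on $A_0,\dots,A_{i-11q}$. The union of these blocks has at most $t$ vertices. By Lemma~\ref{lem:avoid} with $M=t$, the block $A_i$ meets this union with probability at most $3s/t$.

Altogether, the walk fails to be $(J,\theta)$-clean with probability at most
\[(12s+22qr)J/t\le90q(12s+22qr)/C_0\le\eps.\]
Lemma~\ref{lem:embed} now gives the required subdivision.
\end{proof}

We deduce the following local form of our main result, which makes no assumption on the density of $G$.

\begin{theorem}\label{thm:local}
Let $N$ be sufficiently large in terms of $r$ and $m$, and let
\[t=\frac{2C_0\log\log N}{\log\log\log N}.\]
If $\B(G)$ has a $t$-spread subgraph with at most $N$ edges, then $G$ contains $K_m^{(\ell)}[r]$ for some even $\ell\le C_0(\log N)^3\log\log N$.
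\end{theorem}

\begin{proof}
Suppose not. Put
\[t_1=t^{1/2},\quad N_1=(\log N)^{24q},\qquad t_2=t^{1/4},\quad N_2=(\log N_1)^{24q}.\]
For large $N$, both $(t,N)$ and $(t_1,N_1)$ satisfy the numerical hypotheses of Lemma~\ref{lem:descent}. Applying that lemma twice gives a $t_2$-spread graph $H\subseteq\B(G)$ with at most $N_2$ edges.

Consider $H$ with $J=1$ and $\theta=1/t_2$. By \eqref{eq:step}, every set $Z(A)$ is empty. So a walk $A_0,A_1,A_2$ is clean unless $A_0$ meets $A_2$, which has probability at most $r/t_2\le\eps$. Moreover, $\log N_2=O(\log\log\log N)$, so $\theta\le\eps(\log N_2)^{-6}$. Lemma~\ref{lem:embed} gives a copy of $K_m^{(\ell)}[r]$ with $\ell$ even and $\ell\le\eps^{-1}(\log N_2)^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=n^{2r}$ and let $t$ be as in Theorem~\ref{thm:local}. If $C$ is large enough, then the given graph $G$ has at least $rt^{1/r}n^{2-1/r}$ edges. By Lemma~\ref{lem:spread}, $\B(G)$ has a $t$-spread subgraph, and this subgraph has at most $\binom nr^2\le N$ edges. The result follows from Theorem~\ref{thm:local}, since $C_0(\log N)^3\log\log N\le(\log n)^4$ for large $n$.
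\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Apply Theorem~\ref{thm:main} with $m=3$. For even $\ell$, the graph $K_3^{(\ell)}$ is the even cycle $C_{3\ell}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item If Theorem~\ref{thm:local} held with constant $t$, then Lemma~\ref{lem:spread} would give $\ex(n,\C[r])=O(n^{2-1/r})$. However, that strengthening is false.

\begin{proposition}\label{prop:barrier}
For all integers $r,t\ge2$ there is a $\C[r]$-free graph $G$ such that $\B(G)$ has a $t$-spread subgraph.
\end{proposition}

\begin{proof}
We construct bipartite graphs $H_0,\dots,H_t$ whose vertices are $r$-sets, called left and right blocks. Each left block is disjoint from all other blocks. Each right block consists of one \emph{marker} and $r-1$ \emph{private} vertices, the latter lying in no other block. Let $G_k$ be obtained by placing a copy of $K_{r,r}$ on every edge of $H_k$.

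Let $H_0$ be a single left block. Given $H_k$, let $L$ be its set of left blocks, and take copies of $H_k$ on disjoint ground sets, indexed by $[t]^L$. For each $A\in L$, create a new marker $z_A$. For each line of $[t]^L$ in the coordinate direction $A$, create a right block with marker $z_A$ and new private vertices. Join it to the $t$ copies of $A$ indexed by that line. This defines $H_{k+1}$.

Every left block gains exactly one neighbour in each round. So every block of $H_t$ has exactly $t$ neighbours, and they are pairwise disjoint. Thus $H_t$ is a $t$-spread subgraph of $\B(G_t)$. We prove two properties by induction on $k$.
\begin{itemize}
\item[(i)] Every cycle of $H_k$ contains two blocks with the same marker.
\item[(ii)] If two distinct right vertices of $G_k$ have common neighbours in two different left blocks, then they lie in a common right block.
\end{itemize}
For (i), a cycle using no new block lies in one copy. A cycle through a new block with marker $z_A$ changes the $A$-coordinate of the copy there, so it must pass through another such block. For (ii), two old vertices with a common neighbour lie in one copy, and induction applies. A new vertex is adjacent to at most one left block of each copy, which deals with one old and one new vertex. Two new vertices with a common neighbour both lie in the unique new block adjacent to that neighbour's block.

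Now suppose that $G_t$ contains some $C_{2h}[r]$. Each of its $r$-sets on the right has at least $2r$ common neighbours. By (ii), any two vertices of this set lie in a common right block. Two markers never do, so the set contains a private vertex and hence is a right block. Each $r$-set on the left is therefore adjacent to two disjoint right blocks. Applying (ii) to one private vertex from each shows that this set is a left block. We have found a cycle of $H_t$ with pairwise disjoint blocks, contradicting (i).
\end{proof}

The size of $H_t$ is bounded by a tower of twos of height $O(t)$. So the least $t$ for which Theorem~\ref{thm:local} holds is $\Omega(\log^*N)$ and $O(\log\log N/\log\log\log N)$.

\item The graphs in Proposition~\ref{prop:barrier} are sparse, so they give no new lower bound on $\ex(n,\C[r])$. They do show that a proof of the bound $O(n^{2-1/r})$ would have to use more about a dense graph than the existence of a spread subgraph.

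\item The remaining factor in Theorem~\ref{thm:main} comes from the union bound over $2J$ steps in Lemma~\ref{lem:descent}, where each step fails with probability $O(1/t)$. To go further by this method, one would need a reversible distribution on segments that avoids the sets $Z(A)$ by design.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, arXiv:2309.04460.

\bibitem{GJN} A. Grzesik, O. Janzer and Z. L. Nagy, The Tur\'an number of blow-ups of trees, \emph{J. Combin. Theory Ser. B} 156 (2022).

\bibitem{BJanzer} B. Janzer, Large hypergraphs without tight cycles, arXiv:2012.07726.

\bibitem{Janzer} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023); arXiv:2006.01062.

\bibitem{JMN} O. Janzer, A. Methuku and Z. L. Nagy, On the Tur\'an number of the blow-up of the hexagon, arXiv:2006.05897.

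\bibitem{JLMY} T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow clique subdivisions and blow-ups, arXiv:2108.08814 (first version).

\bibitem{JLM} T. Jiang, S. Longbrake and J. Ma, Bipartite-ness under smooth conditions, arXiv preprint (2021).

\bibitem{JN} T. Jiang and A. Newman, Small dense subgraphs of a graph, \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Letzter} S. Letzter, Hypergraphs with no tight cycles, arXiv:2106.12082.

\bibitem{SS} A. Shapira and B. Sudakov, Small complete minors above the extremal edge density, \emph{Combinatorica} 35 (2015), 75--94.

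\bibitem{SJ} A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989), 93--133.

\end{thebibliography}

\end{document}
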